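\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\FCD}{\textnormal{\textsc{FCD}}}
\newcommand{\VS}{\textnormal{\textsc{Vector Selection}}}
\newcommand{\Clique}{\textnormal{\textsc{Clique}}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\black}{\mathrm{black}}
\newcommand{\white}{\mathrm{white}}
\newcommand{\decprob}[3]{%
  \begin{center}\begin{minipage}{0.92\linewidth}%
  \textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
  \end{minipage}\end{center}}

\title{A Short Hardness Proof for Fair Districting over Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Fair Connected Districting} asks to split a vertex-colored graph into $k$ connected districts, in each of which the leading color has only a small lead.
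Boehmer, Koana, and Niedermeier showed that on trees the problem is NP-hard, and W[1]-hard for the number of colors plus the number of districts.
We give a short proof of this theorem that starts directly from \Clique{} and retains all of their restrictions: margin of victory zero, no size constraints, diameter four, and pathwidth two.
The proof consists of one sum of squares and one comparison of residues.
It needs only linearly many colors, and so it also shows that the known XP-algorithm for the number of colors has an asymptotically optimal exponent under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}
Boehmer, Koana, and Niedermeier~\cite{BKN} mapped out the parameterized complexity of \textsc{Fair Connected Districting} (\FCD), a problem going back to Stoica et al.~\cite{SCDG}.
Here, agents such as voters or schoolchildren are the vertices of a graph, and each has a color from a set~$C$.
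The task is to form $k$ connected districts, none of which is dominated by a single color.

Their central hardness result \cite[Theorem~2]{BKN} says that \FCD{} on trees is NP-hard and W[1]-hard with respect to $|C|+k$, even without bounds on the district sizes.
It marks the limit of their polynomial-time algorithms for paths, stars, and caterpillars.
In this paper, we show that the result has a short and elementary explanation.

\subsection{Related Work}
The only earlier proof that we know is the one in \cite[Section~5.1]{BKN}.
It reduces from a variant of \textsc{Grid Tiling} in which all tile sets have the same coordinate sums, and its analysis takes six lemmas and two observations.
We keep three of its ideas: the tree consists of stars attached to a root, two dummy colors tie in the district of the root, and small offsets prevent other ties.
Fraser et al.~\cite{FLS} used trees of the same depth to show that gerrymandering is W[2]-hard for the number of districts.

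Our proof passes through a multidimensional knapsack problem with small numbers.
Problems of this kind are known to be hard \cite{DKM,GKO}, but we prove what we need from scratch.
The idea of balancing one vector for a clique vertex against the vectors of its $t-1$ clique edges is taken from Abboud et al.~\cite{ALW}.
They label vertices with integers that admit only trivial solutions to $x_1+\dots+x_{t-1}=(t-1)x_t$, and Jansen et al.~\cite{JKMS} used similar sets for bin packing.
We avoid such sets by applying directly the convexity argument behind Behrend's construction~\cite{Beh} of them.

\subsection{Contribution}
We reprove the theorem of Boehmer et al.\ (\autoref{thm:main}) and its refinements for diameter and pathwidth (\autoref{cor:shape}).
The only outside fact used is the hardness of \Clique.
Three changes account for the simplification.
\begin{itemize}
\item We put the tie-breaking offsets next to the root, whereas \cite{BKN} places them in the detachable stars.
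The residue of each color count is then the same whichever stars are cut off, and the case analysis that excludes unwanted ties becomes one sentence.
\item We also use the leaves at the root to set the total number of vertices of each color.
Hence, no normalization of the source problem is needed.
\item We replace the grid by a single inequality, which checks all edges at a clique vertex at once.
There are no propagation arguments along rows and columns.
\end{itemize}
For cliques of size $t$, we use $3t+2$ colors, while the earlier reduction uses $\Theta(t^2)$ colors for a $t\times t$ grid.
This yields a tight running time lower bound (\autoref{cor:eth}).

\paragraph{Organization}
\autoref{se:prel} fixes notation, \autoref{se:trees} contains the proof and its consequences, and \autoref{se:concl} concludes.

\section{Preliminaries}\label{se:prel}
We write $[n]:=\{1,\dots,n\}$. Graphs are undirected and simple, and vectors are compared coordinatewise.

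\paragraph{\textsc{Fair Connected Districting}.}
For a set $U$ of colored vertices, $\chi_c(U)$ counts the vertices of color $c$ in $U$.
The \emph{margin of victory} of $U$ is the largest of these counts minus the second largest, and $U$ is \emph{$\ell$-fair} if its margin of victory is at most $\ell$.
Thus, $U$ is $0$-fair exactly if at least two colors attain the largest count.

\decprob{Fair Connected Districting (FCD)}
{A graph $G=(V,E)$ whose vertices have colors from a set $C$, and integers $k\le |V|$, $\ell\ge 0$, and $1\le\smin\le\smax$.}
{Can $V$ be partitioned into exactly $k$ sets, called districts, each of which is connected in $G$, is $\ell$-fair, and has between $\smin$ and $\smax$ vertices?}

\paragraph{Parameterized Complexity Theory.}
We use the standard notions from Cygan et al.~\cite{Cyg}.
Given a graph $H$ and an integer $t$, \Clique{} asks for $t$ pairwise adjacent vertices in $H$.
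This problem is NP-hard~\cite{Karp} and W[1]-hard with respect to $t$~\cite{DF}.

\section{\textsc{FCD} on Trees}\label{se:trees}
The plan is as follows.
Each star that may be cut off from our tree represents a vector, and the remaining district is fair precisely if the vectors that were cut off respect a given capacity.
The following problem captures this choice; note that weights may be negative.

\decprob{Vector Selection}
{A set $X$ of items, a weight $w(x)\in\mathbb{Z}^d$ for each $x\in X$, a capacity $b\in\mathbb{Z}^d$, and an integer $r\ge1$. All numbers are given in unary.}
{Is there a set $Y\subseteq X$ of exactly $r$ items with $w(Y):=\sum_{x\in Y}w(x)\le b$?}

We reduce \Clique{} to this problem in \autoref{sub:vec}, and this problem to \FCD{} in \autoref{sub:tree}.

\subsection{From Cliques to Vectors}\label{sub:vec}

\paragraph{Construction.}
Let $(H=([n],F),t)$ be an instance of \Clique, where we may assume $2\le t\le n$.
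We set $r:=t+\binom t2$ and $d:=3t$, and we group the coordinates into $t$ \emph{blocks} of three.
The capacity is $(2t-1,\,0,\,0)$ in every block.
There are two kinds of items, and all unspecified entries of their weights are zero.
\begin{itemize}
\item For $i\in[t]$ and $v\in[n]$, the \emph{vertex item} $(i,v)$ has weight $\bigl(t,\ (t-1)v,\ -(t-1)v^2\bigr)$ in block $i$.
\item For $1\le i<j\le t$ and each ordered pair $(u,v)$ with $\{u,v\}\in F$, the \emph{edge item} $(i,j,u,v)$ has weight $(1,-u,u^2)$ in block $i$ and weight $(1,-v,v^2)$ in block $j$.
We say that it \emph{places} $u$ in block $i$ and $v$ in block $j$.
\end{itemize}

\paragraph{Proof of Correctness.}
The point is that the three coordinates of a block force the vertices placed there to agree.

\begin{lemma}\label{le:vec}
The graph $H$ has a clique of size $t$ if and only if some set $Y$ of $r$ items satisfies $w(Y)\le b$.
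\end{lemma}
\begin{proof}
Given a clique $\{v_1,\dots,v_t\}$, select the $r$ items $(i,v_i)$ for $i\in[t]$ and $(i,j,v_i,v_j)$ for $i<j$.
Their weight in block $i$ is
\[
\bigl(t,\ (t-1)v_i,\ -(t-1)v_i^2\bigr)+(t-1)\,(1,-v_i,v_i^2)=(2t-1,\,0,\,0).
\]

Conversely, let $|Y|=r$ and $w(Y)\le b$, and fix a block $i$.
By the first coordinate of the block, $Y$ has at most one vertex item for it; if there is one, call it $(i,v_i)$.
Let $u_1,\dots,u_s$ be the vertices that the edge items of $Y$ place in block $i$, listed with multiplicity.
If $s\ge1$, then the vertex item exists, since otherwise the third coordinate would be positive.
The three capacity constraints then read
\[
s\le t-1,\qquad \sum_{h=1}^s u_h\ge (t-1)v_i,\qquad \sum_{h=1}^s u_h^2\le (t-1)v_i^2 ,
\]
and they give
\[
\sum_{h=1}^s (u_h-v_i)^2=\sum_{h=1}^s u_h^2-2v_i\sum_{h=1}^s u_h+s\,v_i^2\le (1-2+1)(t-1)v_i^2=0 .
\]
So every vertex placed in block $i$ equals $v_i$.

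Consequently, $Y$ contains at most one vertex item for each $i$, and at most one edge item for each pair $i<j$, namely $(i,j,v_i,v_j)$.
As $|Y|=t+\binom t2$, all of these items exist and belong to $Y$.
Thus, $\{v_i,v_j\}\in F$ for all $i<j$, and $v_1,\dots,v_t$ form a clique of size $t$.
\end{proof}

\subsection{From Vectors to Trees}\label{sub:tree}

\paragraph{Construction.}
Let $(X,w,b,r)$ be an instance of \VS{} of dimension $d$.
Let $B$ be the least positive integer such that all entries of the weights and of $b$ lie between $-B$ and $B$, and let $M:=d+1$.
We use the colors $C:=\{\black,\white,1,\dots,d\}$ and set $k:=r+1$, $\ell:=0$, $\smin:=1$, and $\smax:=\infty$.

For each $x\in X$, we create an \emph{item star} $S_x$ consisting of
\begin{itemize}
\item $2MB$ black vertices and $2MB$ white vertices, and
\item $M(B-w_q(x))$ vertices of color $q$ for each $q\in[d]$; this number lies between $0$ and $2MB$.
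\end{itemize}
Let $N$ be the total number of vertices in item stars, and let $Z:=N+M$.
We add a \emph{root star} $S_0$ with as many vertices of each color as are needed for the whole vertex set $V$ to satisfy
\begin{equation}\label{eq:total}
\chi_{\black}(V)=\chi_{\white}(V)=Z+2rMB,\qquad
\chi_q(V)=Z+M(rB-b_q)-q\quad\text{for } q\in[d].
\end{equation}
This is possible because all of these numbers exceed $N$.
In each star, an arbitrary vertex serves as the center.
Joining the center of $S_0$ to the center of every item star completes the tree $G$.
Its size is polynomial in $|X|$, $d$, $r$, and $B$.

\paragraph{Proof of Correctness.}
For $Y\subseteq X$, let $V_Y$ be the set of vertices that remain after deleting the stars $S_x$ with $x\in Y$.
We first describe what solutions look like.

\begin{observation}\label{ob:shape}
The \FCD{} instance has a solution if and only if $V_Y$ is $0$-fair for some set $Y$ of $r$ items.
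\end{observation}
\begin{proof}
A single vertex is not $0$-fair.
So in a solution every leaf shares a district with its neighbor, and every district is a union of stars.
No edge joins two item stars.
Hence, each of the $r$ districts avoiding $S_0$ is one item star, and the last district is $V_Y$ for the corresponding set $Y$.

Conversely, $V_Y$ and the stars $S_x$ with $x\in Y$ partition $V$ into $k$ connected sets.
Each $S_x$ is $0$-fair, as black and white both attain its largest count $2MB$.
\end{proof}

It remains to determine when the district of the root is fair.

\begin{lemma}\label{le:tree}
For every set $Y$ of $r$ items, $V_Y$ is $0$-fair if and only if $w(Y)\le b$.
\end{lemma}
\begin{proof}
Subtracting the $r$ deleted stars from \eqref{eq:total} gives
\[
\chi_{\black}(V_Y)=\chi_{\white}(V_Y)=Z,\qquad
\chi_q(V_Y)=Z+M\bigl(w_q(Y)-b_q\bigr)-q\quad\text{for } q\in[d].
\]
If $w(Y)\le b$, then every color $q\in[d]$ occurs fewer than $Z$ times, so black and white tie for the lead.
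Otherwise, some color $q\in[d]$ occurs at least $Z+M-q>Z$ times, so only colors from $[d]$ can attain the largest count.
No two of them tie, because their counts are pairwise distinct modulo $M$.
\end{proof}

We now apply the two constructions one after the other.
By \autoref{le:vec}, \autoref{ob:shape}, and \autoref{le:tree}, the resulting \FCD{} instance has a solution exactly if $H$ has a clique of size $t$.
We have $|X|\le t^2n^2$, $B\le tn^2$, and $t\le n$, so the reduction runs in time polynomial in $n$.
Moreover,
\[
|C|=3t+2\qquad\text{and}\qquad k=t+\binom t2+1
\]
depend only on $t$.
This proves the theorem of Boehmer et al.

\begin{theorem}\label{thm:main}
Restricted to trees and to $\ell=0$, $\smin=1$, and $\smax=\infty$, \FCD{} is NP-hard, and it is W[1]-hard with respect to $|C|+k$.
\end{theorem}

\subsection{Consequences}
In the constructed tree, every vertex is within distance two of the center of $S_0$, and leaves of different item stars are at distance four.
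Next, form one bag for each leaf, containing the leaf, its neighbor, and the center of $S_0$.
Listing these bags star by star gives a path decomposition of width two.
Width one is impossible, since there are at least $tn\ge4$ item stars and so $G$ is not a caterpillar.
We thus recover \cite[Corollaries~4 and~5]{BKN}.

\begin{corollary}\label{cor:shape}
\autoref{thm:main} holds for trees of diameter four and pathwidth two.
\end{corollary}

Unless the Exponential Time Hypothesis (ETH) fails, \Clique{} has no $f(t)\cdot n^{o(t)}$-time algorithm for any computable function $f$~\cite{CHKX}.
Our tree has $n^{\mathcal O(1)}$ vertices and $3t+2$ colors, which gives the following.

\begin{corollary}\label{cor:eth}
Assuming ETH, there is no computable function $f$ such that \FCD{} on trees can be solved in $f(|C|+k)\cdot|V|^{o(|C|)}$ time.
\end{corollary}

This matches the $|V|^{\mathcal O(|C|)}$-time algorithm for trees from \cite[Corollary~6]{BKN}.

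\section{Conclusion}\label{se:concl}
We have seen that \FCD{} is hard on trees because a tie between two colors can enforce an upper bound on every other color, and three such bounds per clique vertex suffice to express \Clique.
The construction in \autoref{sub:tree} accepts arbitrary instances of \VS{} and may therefore be useful for related districting problems.
It inherently needs one vertex of degree at least two for every item, so it does not address the questions of Boehmer et al.~\cite{BKN} about the vertex cover number and the max leaf number.

\end{document}
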